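\documentclass{amsart}
\numberwithin{equation}{section}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\mcS}{\mathcal{S}}
\newcommand{\mcZ}{\mathcal{Z}}
\newcommand{\sfD}{\mathsf{D}}
\newcommand{\sfP}{\mathsf{P}}
\newcommand{\sfT}{\mathsf{T}}
\newcommand{\Db}{\mathsf{D}^{\mathrm{b}}}
\newcommand{\Kb}{\mathsf{K}^{\mathrm{b}}}
\newcommand{\Dperf}{\mathsf{D}^{\mathrm{perf}}}
\newcommand{\Dtors}{\mathsf{D}^{\mathrm{b}}_{\mathrm{tors}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\modu}{mod}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\cone}{cone}
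\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Thick}{Thick}
\DeclareMathOperator{\Sat}{Sat}
\DeclareMathOperator{\NC}{NC}

\title[The dual numbers, intervals, and non-crossing partitions]{On the graded dual numbers, intervals, and non-crossing partitions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\noindent We give a short proof of the theorem of Gratz and Stevenson which classifies, by non-crossing partitions, the thick subcategories of the bounded derived category and of the perfect complexes over the graded dual numbers. The partition of a thick subcategory records which maps between free modules of rank one over the Koszul dual ring become invertible in the Verdier quotient. The thick subcategory of a partition is the common kernel of some functors indexed by intervals. The same proof works for any totally ordered set in place of the integers.
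\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The classification of thick subcategories goes back to work of Devinatz, Hopkins, and Smith in topology \cite{DHS}, of Neeman in commutative algebra \cite{Nee92}, and of Benson, Carlson, and Rickard in modular representation theory \cite{BCR}. In those settings there is a tensor product, and thick tensor ideals are described by their supports in a space \cite{Bal}.

Without a tensor product the answer is often combinatorial. Ingalls and Thomas \cite{IT} showed that for a Dynkin quiver it is a lattice of non-crossing partitions, and Igusa, Schiffler, and Thomas \cite{IS} extended this to subcategories generated by exceptional sequences over any finite acyclic quiver. Krause \cite{Kra} has given an account of type $A$ in terms of strings.

Gratz and Stevenson \cite{GS} found an infinite example. They proved that the thick subcategories of $\Db(\gr k[x]/(x^2))$ correspond to the non-crossing partitions of $\ZZ\sqcup\{-\infty\}$, and those of the perfect complexes to the non-crossing partitions of $\ZZ$. After passing to $k[y]$ by Koszul duality, they label the indecomposable modules by arcs and compute all morphisms, extensions, and cones between them. The difficult step is to show that the subcategory attached to a partition is closed under cones of arbitrary morphisms. For this they construct strong exceptional collections by induction and reduce to a property of finite quivers of type $A$.

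In this paper we reprove their classification in full (Corollary~\ref{cor_summary}). The only morphism spaces we use are those between free $k[y]$-modules of rank one, which form a chain
\[
0=P_{-\infty}\longrightarrow\cdots\longrightarrow P_{a}\longrightarrow P_{a+1}\longrightarrow\cdots.
\]
Given a thick subcategory, declare $a\leq b$ equivalent if $P_a\to P_b$ becomes invertible in the quotient. The resulting partition is non-crossing because $g$ is invertible whenever $gf$ and $hg$ are. In the other direction, an interval $I\subseteq\ZZ$ gives an exact functor which discards the $P_a$ with $a\notin I$ and sets $y=1$. A non-crossing partition is realised by the common kernel of these functors, with $I$ running over the intervals that are unions of blocks. A kernel is thick, so the difficult step does not arise. No extension groups, exceptional collections, or results on finite quivers are needed.

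The statement, the arcs, and the notion of saturation are from \cite{GS}, as is the substance of the elementary Lemma~\ref{lem_partition}. The closest earlier shortcut we know is a remark of Gratz and Zvonareva on discrete cluster categories \cite[end of Section~3]{GZ}. They observe that the subcategory attached to one block is a perpendicular category, hence thick, and that different blocks give orthogonal subcategories. That argument needs the description of the morphisms between all arcs, which ours avoids. Functors indexed by intervals were used by Nadareishvili \cite{Nad} to classify localising subcategories for filtered C*-algebras by non-crossing partitions, and our functors are algebraic analogues of his. The property of isomorphisms used above is the two-out-of-six property of \cite{DHKS}.

Section~\ref{sec_prelim} recalls the standard facts we need. Section~\ref{sec_model} introduces the arcs and the interval functors, and the classification is proved in Section~\ref{sec_thick}. Section~\ref{sec_comments} comments on other totally ordered sets.

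\section{Preliminaries and notation}\label{sec_prelim}

Fix a field $k$. We consider the $\ZZ$-graded rings $R=k[x]/(x^2)$ and $S=k[y]$, with $x$ and $y$ in degree $1$, and we put $\mcZ=\ZZ\sqcup\{-\infty\}$, with $-\infty$ as least element.

\subsection{Graded modules}

We write $\gr R$ and $\gr S$ for the categories of finitely generated graded modules and degree zero maps. For $a\in\ZZ$ let $P_a=S(a)$ be the free module with one generator in degree $-a$, and let $P_{-\infty}=0$. For $a\leq b$ in $\mcZ$ let $\iota_{ab}\colon P_a\to P_b$ be multiplication by $y^{b-a}$, read as the zero map if $a=-\infty$. Then $\iota_{bc}\iota_{ab}=\iota_{ac}$, and for integers $a$ and $b$
\begin{equation}\label{eq_hom}
\Hom(P_a,P_b)=\begin{cases} k\,\iota_{ab} & \text{if } a\leq b,\\ 0 & \text{if } a>b.\end{cases}
\end{equation}
Let $\sfP$ be the category of finite direct sums of the $P_a$. Every module in $\gr S$ has a finite resolution by objects of $\sfP$, so we may identify
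\[
\sfD:=\Db(\gr S)=\Kb(\sfP),
\]
the homotopy category of bounded complexes over $\sfP$. Its suspension is denoted by $\Sigma$. The complexes whose total cohomology has finite length form a thick subcategory $\Dtors(\gr S)$.

\subsection{The BGG correspondence}

As in \cite{GS}, we pass between the two rings by classical Koszul duality; see \cite{BGG} and \cite[\S2.12]{BGS}. It is used only in Corollary~\ref{cor_summary}.

\begin{thm}\label{thm_bgg}
There is an exact equivalence $\Db(\gr R)\to\Db(\gr S)$ which restricts to an equivalence from the perfect complexes $\Dperf(\gr R)$ to $\Dtors(\gr S)$.
\end{thm}

\subsection{Thick subcategories}

A \emph{thick} subcategory is a full triangulated subcategory closed under isomorphisms and direct summands. Kernels of exact functors are thick, and so are intersections of thick subcategories. In particular, the thick subcategories of $\sfD$ form a complete lattice $\Thick(\sfD)$ under inclusion.

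If $\sfT\subseteq\sfD$ is thick, the Verdier quotient functor $Q\colon\sfD\to\sfD/\sfT$ is exact with kernel $\sfT$ \cite[\S2.1]{Nee01}. Hence, for a morphism $f$ of $\sfD$,
\begin{equation}\label{eq_verdier}
Q(f)\text{ is invertible}\quad\Longleftrightarrow\quad\cone(f)\in\sfT.
\end{equation}

\section{A model by arcs and intervals}\label{sec_model}

\subsection{Arcs}

An \emph{arc} is a pair $(a,b)$ of elements of $\mcZ$ with $a<b$. Let $\A$ be the set of arcs and $\A_f$ the subset of those with $a\neq-\infty$. To an arc we attach the complex
\[
M_{(a,b)}=\cone(\iota_{ab})=\bigl(P_a\xrightarrow{\ \iota_{ab}\ }P_b\bigr),
\]
in degrees $-1$ and $0$. It is a free resolution of $(S/(y^{b-a}))(b)$ if $a\in\ZZ$, and it is $S(b)$ if $a=-\infty$.

The next lemma is well known. It follows from the structure theorem for graded modules over the hereditary ring $S$, and is also the normal form for filtered complexes of \cite{Bar}. For completeness we recall the proof by Gaussian elimination.

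\begin{lem}\label{lem_normal}
Every object of $\sfD$ is isomorphic to a finite direct sum of objects $\Sigma^nM_{(a,b)}$ with $n\in\ZZ$ and $(a,b)\in\A$.
\end{lem}

\begin{proof}
Write the differentials of a bounded complex over $\sfP$ as matrices. If they all vanish, the complex is a sum of shifts of objects $P_b=M_{(-\infty,b)}$. Otherwise choose a non-zero entry $P_a\to P_b$ with $b$ least and, subject to this, $a$ greatest, and rescale it to be $\iota_{ab}$. By \eqref{eq_hom} all other entries in its row and column factor through it, so they can be cleared by row and column operations. Composing with $\iota_{ab}$ on either side kills no non-zero morphism of $\sfP$. Therefore $d^2=0$ forces the preceding differential to have zero component in $P_a$ and the following one to vanish on $P_b$. So $P_a\to P_b$ splits off, and it is either contractible (if $a=b$) or a shift of $M_{(a,b)}$. Now induct on the total rank.
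\end{proof}

\subsection{Intervals}

An \emph{interval} is a subset $I\subseteq\ZZ$, possibly unbounded, which contains every integer lying between two of its elements. Note that an interval never contains $-\infty$.

\begin{lem}\label{lem_functor}
For each interval $I$ there is an exact functor $F_I\colon\sfD\to\Kb(\modu k)$ such that, for every arc $(a,b)$,
\[
F_I(M_{(a,b)})\cong0\quad\Longleftrightarrow\quad I\text{ contains both or neither of $a$ and $b$}.
\]
\end{lem}

\begin{proof}
Put
\[
F_I(P_a)=\begin{cases}k&\text{if }a\in I,\\0&\text{otherwise,}\end{cases}
\qquad
F_I(\iota_{ab})=\begin{cases}\mathrm{id}_k&\text{if }a,b\in I,\\0&\text{otherwise.}\end{cases}
\]
For $a\leq b\leq c$ we have $F_I(\iota_{bc})F_I(\iota_{ab})=F_I(\iota_{ac})$. Indeed, both sides vanish unless $a,c\in I$, and in that case $b\in I$ and both sides are the identity. By \eqref{eq_hom} we obtain a $k$-linear functor $\sfP\to\modu k$, and applying it termwise gives an exact functor of homotopy categories. The complex $F_I(M_{(a,b)})$ is $\mathrm{id}\colon k\to k$, or zero, or a single copy of $k$, according as $I$ contains both, neither, or exactly one of $a$ and $b$.
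\end{proof}

\begin{ex}
The functor $F_\ZZ$ sets $y=1$, and its kernel is $\Dtors(\gr S)$. The functor $F_{\{a\}}$ sets $y=0$ and takes the part of internal degree $-a$.
\end{ex}

\section{Thick subcategories}\label{sec_thick}

We compare three kinds of sets of arcs: those coming from thick subcategories, the saturated ones, and those coming from non-crossing partitions. Three lemmas show that each kind is contained in the next, cyclically.

\subsection{Thick subcategories and saturated sets of arcs}

\begin{defn}
A set $\mcS\subseteq\A$ is \emph{saturated} if, for all $(a,b),(c,d)\in\mcS$ with $a\leq c\leq b\leq d$, it contains every arc among $(a,c)$, $(c,b)$, $(b,d)$, and $(a,d)$. We write $\Sat(\A)$ for the poset of saturated sets under inclusion, and $\Sat(\A_f)$ for the subposet of those contained in $\A_f$.
\end{defn}

For a thick subcategory $\sfT\subseteq\sfD$ put
\[
\sigma(\sfT)=\{(a,b)\in\A\mid M_{(a,b)}\in\sfT\}.
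\]

\begin{lem}\label{lem_saturated}
The set $\sigma(\sfT)$ is saturated.
\end{lem}

\begin{proof}
Let $(a,b),(c,d)\in\sigma(\sfT)$ with $a\leq c\leq b\leq d$, and let
\[
P_a\xrightarrow{\ f\ }P_c\xrightarrow{\ g\ }P_b\xrightarrow{\ h\ }P_d
\]
be the images of $\iota_{ac}$, $\iota_{cb}$, and $\iota_{bd}$ in $\sfD/\sfT$. By \eqref{eq_verdier} both $gf$ and $hg$ are invertible. So $g$ has a right inverse and a left inverse, and is invertible. Then $f$, $h$, and $hgf$ are invertible too, and \eqref{eq_verdier} gives the claim.
\end{proof}

\subsection{Thick subcategories and non-crossing partitions}

\begin{defn}
A partition of a totally ordered set is \emph{non-crossing} if there are no elements $a<c<b<d$ with $a,b$ in one block and $c,d$ in a different block. We order the set $\NC(\mcZ)$ of non-crossing partitions of $\mcZ$ by letting $\pi\leq\pi'$ if each block of $\pi$ lies in a block of $\pi'$. We identify $\NC(\ZZ)$ with the subposet of partitions having $\{-\infty\}$ as a block.
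\end{defn}

For $\pi\in\NC(\mcZ)$ put
\[
\alpha(\pi)=\{(a,b)\in\A\mid a\text{ and }b\text{ lie in the same block of }\pi\}.
\]

\begin{lem}\label{lem_partition}
Every saturated set $\mcS$ equals $\alpha(\pi)$ for some $\pi\in\NC(\mcZ)$.
\end{lem}

\begin{proof}
Write $u\sim v$ if $u=v$ or one of $(u,v)$ and $(v,u)$ lies in $\mcS$. If two arcs of $\mcS$ share an endpoint or cross, they can be named $(a,b)$ and $(c,d)$ with $a\leq c\leq b\leq d$, and saturation says that their endpoints are pairwise related by $\sim$. The case of a shared endpoint shows that $\sim$ is an equivalence relation. The case of a crossing shows that its classes form a non-crossing partition $\pi$. By construction $\alpha(\pi)=\mcS$.
\end{proof}

It remains to realise a partition by a thick subcategory. The combinatorial point is that a non-crossing partition is determined by the intervals which are unions of its blocks; for finite sets this is a familiar property of Kreweras' lattice \cite{Kre}.

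\begin{lem}\label{lem_realise}
For $\pi\in\NC(\mcZ)$ let
\[
\sfT_\pi=\bigcap_I\ker F_I,
\]
where $I$ runs over the intervals that are unions of blocks of $\pi$. Then $\sfT_\pi$ is thick and $\sigma(\sfT_\pi)=\alpha(\pi)$.
\end{lem}

\begin{proof}
As an intersection of kernels of exact functors, $\sfT_\pi$ is thick. Let $(a,b)$ be an arc, and let $A$ and $B$ be the blocks containing $a$ and $b$. If $A=B$, each $I$ contains both or neither of $a$ and $b$, so $M_{(a,b)}\in\sfT_\pi$ by Lemma~\ref{lem_functor}. If $A\neq B$, we must find an $I$ containing exactly one of them.

The non-crossing condition says:
\begin{itemize}
\item[$(*)$] if a block has an element strictly between two elements $u<v$ of another block, then it lies entirely between $u$ and $v$.
\end{itemize}
Hence, for any block $C$, the convex hull
\[
\conv(C)=\{z\in\mcZ\mid u\leq z\leq v\text{ for some }u,v\in C\}
\]
is a union of blocks. If all elements of $B$ exceed $a$, take $I=\conv(B)$, which contains $b$ but neither $a$ nor $-\infty$. Otherwise $c<a<b$ for some $c\in B$. Then $A$ lies strictly between $c$ and $b$ by $(*)$, and we take $I=\conv(A)$, which contains $a$ but neither $b$ nor $-\infty$. In both cases $F_I(M_{(a,b)})\not\cong0$, so $M_{(a,b)}\notin\sfT_\pi$.
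\end{proof}

\begin{thm}\label{thm_main}
The maps $\alpha$ and $\sigma$ are isomorphisms of complete lattices
\[
\NC(\mcZ)\xrightarrow{\ \alpha\ }\Sat(\A)\xleftarrow{\ \sigma\ }\Thick(\sfD).
\]
The thick subcategory corresponding to a saturated set $\mcS$ consists of the objects isomorphic to finite direct sums of the $\Sigma^nM_{(a,b)}$ with $n\in\ZZ$ and $(a,b)\in\mcS$.
\end{thm}

\begin{proof}
View $\sigma$ and $\alpha$ as maps to the power set of $\A$. Lemmas~\ref{lem_saturated}, \ref{lem_partition}, and \ref{lem_realise} give
\[
\im\sigma\subseteq\Sat(\A)\subseteq\im\alpha\subseteq\im\sigma,
\]
so both maps have image $\Sat(\A)$. A thick subcategory $\sfT$ is closed under shifts, finite sums, and summands. By Lemma~\ref{lem_normal} its objects are therefore exactly the finite sums of shifts of the $M_{(a,b)}$ with $(a,b)\in\sigma(\sfT)$, up to isomorphism. This proves the last statement, and shows that $\sfT\subseteq\sfT'$ if and only if $\sigma(\sfT)\subseteq\sigma(\sfT')$. By definition $\pi\leq\pi'$ if and only if $\alpha(\pi)\subseteq\alpha(\pi')$. So both maps are isomorphisms of posets, and hence of complete lattices.
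\end{proof}

We can now state the classification in the form given in \cite[Corollary~4.17]{GS}.

\begin{cor}[Gratz--Stevenson]\label{cor_summary}
The rows of the commutative diagram
\[
\xymatrix@C=1.3em{
\NC(\ZZ\sqcup\{-\infty\})\ar[r]^-\sim & \Sat(\A)\ar[r]^-\sim & \Thick(\Db(\gr S))\ar[r]^-\sim & \Thick(\Db(\gr R))\\
\NC(\ZZ)\ar[u]\ar[r]^-\sim & \Sat(\A_f)\ar[u]\ar[r]^-\sim & \Thick(\Dtors(\gr S))\ar[u]\ar[r]^-\sim & \Thick(\Dperf(\gr R))\ar[u]
}
\]
consist of lattice isomorphisms. The vertical inclusions preserve all joins and all non-empty meets.
\end{cor}

\begin{proof}
The top row is given by Theorems~\ref{thm_main} and \ref{thm_bgg}. Since $M_{(a,b)}$ has cohomology of finite length exactly when $a\neq-\infty$, it matches the four elements
\[
\{\{-\infty\},\ZZ\},\qquad \A_f,\qquad \Dtors(\gr S),\qquad \Dperf(\gr R).
\]
Each poset in the bottom row is the set of elements lying below the corresponding one of these, so the isomorphisms restrict. In a complete lattice, the elements below a given one are closed under joins and non-empty meets.
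\end{proof}

The empty meet is the top element, which the vertical maps do not preserve, as is also noted in \cite{GS}.

\section{Some comments on other ordered sets}\label{sec_comments}

The proof of Theorem~\ref{thm_main} uses nothing about $\ZZ$ except that it is totally ordered. Let $L$ be any totally ordered set. Let $\sfP_L$ be the $k$-linear category of finite direct sums of symbols $P_a$, $a\in L$, with morphisms given by \eqref{eq_hom} and $\iota_{bc}\iota_{ab}=\iota_{ac}$. Adjoin a new least element $-\infty$ and put $P_{-\infty}=0$. The five lemmas and Theorem~\ref{thm_main} then hold with the same proofs, and give
\[
\Thick(\Kb(\sfP_L))\cong\NC(L\sqcup\{-\infty\}).
\]
For $L=\{1,\dots,n\}$ the category $\Kb(\sfP_L)$ is the bounded derived category of the linearly oriented quiver $A_n$, so the type $A$ case of \cite{IT} comes out as a consequence. The possibility of treating larger examples of type $A$ was already pointed out by van Roosmalen, as recorded in the acknowledgements of \cite{GS}.

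\end{document}
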